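\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newtheorem*{psb}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\perf}{^{\mathrm{perf}}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Jordan's theorem and unirational varieties]{Jordan's theorem and unirational varieties\\in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
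In characteristic $0$, a finite group acting faithfully on a rationally connected variety has an abelian subgroup whose index is bounded in terms of the dimension alone. We show that this is false in every characteristic $p>0$ and every dimension at least $3$, even for groups of order prime to $p$ acting on smooth projective unirational varieties.

Furthermore, for each $c$ and infinitely many primes $\ell$ we construct a faithful action of an $\ell$-group of nilpotency class $c$ on a unirational variety of dimension $2c-1$. These varieties are rational up to a purely inseparable extension. As a consequence, the automorphism group of the perfect closure of $k(t_1,\dots,t_n)$ is not $p$-Jordan for any $n\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

The Jordan property takes its name from the classical theorem that a finite subgroup of $\mathrm{GL}_n(\mathbb{C})$ contains an abelian subgroup of index bounded in terms of $n$. It entered birational geometry with the work of Serre \cite{serre}. He proved the analogous statement for finite subgroups of the Cremona group $\Cr_2(k)$ of order prime to the characteristic of $k$, and asked what happens in higher rank. In characteristic $0$ the answer is given by the following much more general result \cite{ps, birkar}.

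\begin{psb}[Prokhorov--Shramov, Birkar]
For each $n$ there is a constant $J(n)$ with the following property. If $X$ is a rationally connected variety of dimension $n$ in characteristic $0$, every finite subgroup of $\Bir X$ has an abelian subgroup of index at most $J(n)$.
\end{psb}

Does this theorem have a counterpart over an algebraically closed field $k$ of characteristic $p>0$?

The groups $\mathrm{PGL}_2(\FF_{p^e})$ show that the statement must be adjusted. One can follow Serre and consider only groups of order prime to $p$. Alternatively, one can follow Hu \cite{hu} and call a group \emph{$p$-Jordan} if there are constants $J$ and $e$ such that each finite subgroup $G$ has a normal abelian subgroup of order prime to $p$ and of index at most $J\,|G_p|^e$, where $G_p$ is a Sylow $p$-subgroup of $G$. Linear groups are $p$-Jordan by the work of Larsen and Pink \cite{lp}. So are all algebraic groups \cite{hu}, and so is $\Cr_2(k)$, by a theorem of Chen and Shramov \cite{cs}.

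Shioda \cite{shioda} discovered that the Fermat surface of degree $p^e+1$ is unirational. It has a very large automorphism group; but this group is contained in $\mathrm{PGL}_4(k)$, so it obeys the bound of Larsen and Pink, uniformly in $e$. Nevertheless, we will use these surfaces to show that the answer to the question is negative, with either adjustment, in every dimension $n\ge3$.

Call a positive integer \emph{admissible} if it divides $p^e+1$ for some $e\ge1$. Admissible integers are prime to $p$, and infinitely many primes are admissible. Our results fall into two parts.

\subsubsection*{Heisenberg groups on threefolds}
The main theorem (Theorem~\ref{thm:main}) states that for every admissible $N$ the Heisenberg group of order $N^3$ acts faithfully on a smooth projective unirational threefold. Its abelian subgroups have index at least $N$; hence no constant $J(n)$ can exist for $n\ge3$.

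The threefold varies with $N$. However, when $N=p^e+1$ the perfect closure of its function field does not. So we obtain a single group that is not $p$-Jordan, namely the group of $k$-automorphisms of the perfect closure of $k(t_1,t_2,t_3)$ (Corollary~\ref{cor:perfect}).

\subsubsection*{Other nilpotent groups}
In characteristic $0$, Heisenberg groups of unbounded order do act birationally on $E\times\PP^1$, where $E$ is an elliptic curve; this is due to Zarhin \cite{zarhin}. Guld \cite{guld} showed that nothing much worse can happen: for a fixed variety $X$ in characteristic $0$, the finite subgroups of $\Bir X$ have subgroups of bounded index that are nilpotent of class at most $2$.

In \S\ref{sec:nilpotent} we prove two further results. The first (Theorem~\ref{thm:two}) is that every finite group of class at most $2$ and of admissible exponent acts faithfully on a smooth projective unirational variety, whose dimension is bounded in terms of the number of generators. The second (Theorem~\ref{thm:class}) produces, for every admissible prime $\ell\ge c$, an $\ell$-group of class $c$ acting on a unirational variety of dimension $2c-1$. It follows that Guld's theorem also fails for the perfect closure of $k(t_1,\dots,t_n)$, as soon as $n\ge5$.

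\medskip

We do not settle the case of surfaces. Also, our constructions depend on inseparability: they give no information on separably rationally connected varieties, and in particular none on $\Cr_n(k)$ itself.

Two ideas are borrowed from earlier work. One is Shioda's parametrization of the Fermat surface, of which we need a twisted version. The other is Zarhin's use of the theta group of a line bundle to produce a Heisenberg action on a $\PP^1$-bundle. The point of this paper is that a Fermat surface can play the role of Zarhin's elliptic curve, and that its twisted forms can be stacked in a tower.

\section{Notations and conventions}

We fix an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, and are defined over $k$ unless we say otherwise. A variety is \emph{unirational} if it is dominated by a projective space; the dominant map is not required to be separable. A projective unirational variety is rationally connected, in the sense of \cite[IV.3.2]{kollar}.

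We write $K\perf$ for the perfect closure of a field $K$, and set
\[
\Cr_n\perf(k)=\Aut_k\bigl(k(t_1,\dots,t_n)\perf\bigr).
\]
Each automorphism of $K$ extends uniquely to $K\perf$. Letting automorphisms act trivially on a new variable, we get embeddings $\Cr_n\perf(k)\subseteq\Cr_{n+1}\perf(k)$.

The \emph{Heisenberg group} $\rH_N$ is the group of upper unitriangular $3\times3$ matrices over $\ZZ/N$. It has a presentation with generators $\sigma$, $\tau$, $\gamma$, in which $\gamma$ is central, $\sigma^N=\tau^N=\gamma^N=1$, and $\tau\sigma=\gamma\sigma\tau$.

\section{Twisted Fermat surfaces}

\subsection{Perfect rationality}

\begin{definition}
A finitely generated extension $K/k$ is \emph{perfectly rational} if $K\perf$ is $k$-isomorphic to $k(t_1,\dots,t_n)\perf$ for some $n$. A variety is perfectly rational if its function field is.
\end{definition}

Being finitely generated, such a field lies in $k(t_1^{1/p^m},\dots,t_n^{1/p^m})$ for some $m$. Hence a perfectly rational variety $X$ of dimension $n$ is unirational. Moreover, $\Bir X$ embeds in $\Cr_n\perf(k)$.

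Let $N$ be a positive integer prime to $p$, let $K$ be an extension of $k$, and let $\varphi\in K^*$. We denote by $S_{N,\varphi}\subseteq\PP^3_K$ the smooth surface
\[
x_2^N-x_3^N=\varphi\,(x_0^N-x_1^N).
\]
When $K=k$ and $\varphi=1$ we simply write $S_N$; this is isomorphic to the Fermat surface of degree $N$. In that case the unirationality statement below is due to Shioda \cite{shioda}.

\begin{proposition}\label{prop:shioda}
Let $q=p^e$, with $e\ge1$. The function field of $S_{q+1,\varphi}$ has a finite purely inseparable extension that is purely transcendental over $K$. If $N$ is admissible, then $S_{N,\varphi}$ is unirational over $K$.
\end{proposition}

\begin{proof}
Any two nondegenerate hermitian forms of rank $2$ over $\FF_{q^2}$ are equivalent. Hence a linear change of variables over $\FF_{q^2}\subseteq k$ transforms the polynomial $x^{q+1}-y^{q+1}$ into $x^qy+xy^q$. We apply this to both pairs of coordinates and pass to an affine chart. Then the function field becomes $F=K(t,w,y)$, where
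\[
t^qw+tw^q=\varphi\,(y+y^q).
\]
Set $s=(t/\varphi)^{1/q}$ and $u=y-sw$. Substituting $t=\varphi s^q$ and dividing by $\varphi$ we get
\[
\varphi^{q-1}s^{q^2}w+s^qw^q=u+u^q+sw+s^qw^q,
\]
that is,
\[
(\varphi^{q-1}s^{q^2}-s)\,w=u+u^q.
\]
The coefficient of $w$ is not zero, because $s$ is transcendental over $K$. So $t$, $w$ and $y$ lie in $K(s,u)$, and $F(s)=K(s,u)$. This field has transcendence degree $2$ over $K$, which proves the first statement.

If $N$ divides $q+1$, raising the coordinates to the power $(q+1)/N$ gives a surjective morphism $S_{q+1,\varphi}\to S_{N,\varphi}$. The second statement follows.
\end{proof}

\begin{lemma}\label{lem:primes}
There are infinitely many admissible primes.
\end{lemma}

\begin{proof}
For $i\ge1$ the integer $p^{2^i}+1$ is larger than $2$ and is not divisible by $4$, so it has an odd prime factor $\ell_i$. The order of $p$ modulo $\ell_i$ is $2^{i+1}$; hence the $\ell_i$ are distinct.
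\end{proof}

\subsection{An invariant divisor class}

Assume $N\ge2$, and fix a primitive $N$-th root of unity $\zeta\in k$. Define two commuting automorphisms of $S_N$ by
\begin{align*}
\sigma(x_0:x_1:x_2:x_3)&=(x_0:\zeta x_1:x_2:\zeta x_3),\\
\tau(x_0:x_1:x_2:x_3)&=(x_0:x_1:\zeta x_2:\zeta x_3).
\end{align*}
They generate a group isomorphic to $(\ZZ/N)^2$. For $i,j\in\ZZ/N$, the surface contains the line
\[
\Lambda_{ij}=\{x_0-\zeta^ix_1=x_2-\zeta^jx_3=0\}.
\]
Set
\[
D=\sum_{0\le i<j\le N-1}\Lambda_{ij},
\qquad
g=\frac{x_2-x_3}{x_0-x_1}\in k(S_N)^*.
\]

\begin{lemma}\label{lem:divisor}
The following equalities hold.
\begin{enumerate}[\upshape (1)]
\item $\tau^*D=D$ and $\sigma^*D=D+\divi g$.
\item $\tau^*g=\zeta g$ and $\prod_{i=0}^{N-1}(\sigma^i)^*g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau^*\Lambda_{ij}=\Lambda_{ij}$ and $\sigma^*\Lambda_{ij}=\Lambda_{i+1,j+1}$. So $\tau^*D=D$, while
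\[
\sigma^*D-D=\sum_{i=1}^{N-1}\Lambda_{i0}-\sum_{j=1}^{N-1}\Lambda_{0j}
=\sum_{i\in\ZZ/N}\Lambda_{i0}-\sum_{j\in\ZZ/N}\Lambda_{0j}.
\]
The last two sums are the sections of $S_N$ by the planes $x_2=x_3$ and $x_0=x_1$. This proves (1).

The first equality in (2) is clear. The product in the second is $(x_2^N-x_3^N)/(x_0^N-x_1^N)$, which equals $1$ on $S_N$.
\end{proof}

\section{The main theorem}

\subsection{Theta groups}

Suppose that a finite abelian group $A$ acts, not necessarily faithfully, on a projective variety $B$. Let $L$ be a line bundle on $B$ whose isomorphism class is $A$-invariant. As in Mumford's theory for abelian varieties, the pairs consisting of an element of $A$ and a lifting of its action to $L$ form a central extension
\[
1\longrightarrow k^*\longrightarrow\cG(L)\longrightarrow A\longrightarrow1.
\]
Commutators in $\cG(L)$ define an alternating form $e_L\colon A\times A\to k^*$. It is multiplicative in $L$, and compatible with equivariant pullbacks.

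\begin{proposition}\label{prop:theta}
Let $L=\cO_{S_N}(D)$. The action of $\langle\sigma,\tau\rangle$ on $S_N$ lifts to a faithful action of $\rH_N$ on $L$, in which the center acts by scalars. In particular, $e_L(\sigma,\tau)$ is a primitive $N$-th root of unity.
\end{proposition}

\begin{proof}
Let $v$ be an indeterminate. Extend the automorphisms $\sigma^*$, $\tau^*$ and $\mathrm{id}$ of $k(S_N)$ to automorphisms $\widetilde\sigma$, $\widetilde\tau$ and $\gamma$ of $k(S_N)(v)$, by setting
\[
\widetilde\sigma(v)=gv,\qquad\widetilde\tau(v)=v,\qquad\gamma(v)=\zeta v.
\]
Clearly $\gamma$ commutes with the other two, and $\widetilde\tau^N=\gamma^N=1$. From Lemma~\ref{lem:divisor}(2) we get $\widetilde\sigma^N=1$, and also
\[
\widetilde\tau\widetilde\sigma(v)=\zeta gv=\gamma\widetilde\sigma\widetilde\tau(v),
\]
so that $\widetilde\tau\widetilde\sigma=\gamma\widetilde\sigma\widetilde\tau$. Thus we have an action of $\rH_N$. It is faithful, since $\rH_N/\langle\gamma\rangle$ acts faithfully on $k(S_N)$ and $\gamma$ has order $N$.

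Now identify $L$ with the subsheaf $\cO(D)v$ of the constant sheaf $k(S_N)v$. We need to check that it is preserved by the action. For $\widetilde\tau$ and $\gamma$ this is clear. If $f\in k(S_N)^*$, then $\widetilde\sigma(fv)=(\sigma^*f)gv$, and Lemma~\ref{lem:divisor}(1) gives
\[
\divi\bigl((\sigma^*f)g\bigr)+D=\sigma^*(\divi f+D).
\]
Hence $\widetilde\sigma$ maps $L(U)$ isomorphically onto $L(\sigma^{-1}U)$ for every open subset $U$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $N\ge2$ be admissible. Then $\rH_N$ acts faithfully, by biregular automorphisms, on a smooth projective unirational threefold $X_N$. If $N=p^e+1$, then $X_N$ is perfectly rational.
\end{theorem}

\begin{proof}
Let $X_N=\PP(\cO\oplus L)\to S_N$, with $L$ as in Proposition~\ref{prop:theta}. The group $\rH_N$ acts on $\cO\oplus L$, through its natural action on the first summand; hence it acts on $X_N$. The induced action on the function field $k(S_N)(v)$ is the one constructed above, so it is faithful. Since $X_N$ is birational to $S_N\times\PP^1$, the remaining assertions follow from Proposition~\ref{prop:shioda}.
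\end{proof}

\begin{corollary}\label{cor:jordan}
Let $n\ge3$ and $J\ge1$ be integers. There exist a smooth projective unirational variety $X$ of dimension $n$, and a finite subgroup of $\Aut X$ of order prime to $p$, all of whose abelian subgroups have index larger than $J$.
\end{corollary}

\begin{proof}
The commutator of $\rH_N$ induces a perfect pairing on $(\ZZ/N)^2$. The image of an abelian subgroup of $\rH_N$ is isotropic, so it has order at most $N$; hence the subgroup has index at least $N$. Take $N=p^e+1>J$ and $X=X_N\times\PP^{n-3}$.
\end{proof}

\begin{corollary}\label{cor:perfect}
If $n\ge3$, the group $\Cr_n\perf(k)$ is not $p$-Jordan.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it contains $\rH_{p^e+1}$ for all $e\ge1$. These groups have trivial Sylow $p$-subgroups, and their abelian subgroups have index at least $p^e+1$.
\end{proof}

\section{Nilpotent groups acting on unirational varieties}\label{sec:nilpotent}

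\subsection{Statements}

The main theorem can be extended in two directions. To begin with, Heisenberg groups are not special among groups of class $2$.

\begin{theorem}\label{thm:two}
Let $G$ be a finite nilpotent group of class at most $2$, generated by $r$ elements, whose exponent is admissible. Then $G$ acts faithfully on a smooth projective unirational variety of dimension at most $r(3r-1)/2$.
\end{theorem}

To go beyond class $2$ we need the twisted surfaces $S_{N,\varphi}$.

\begin{theorem}\label{thm:class}
Let $c\ge2$ be an integer, and $\ell\ge c$ an admissible prime. There exist a perfectly rational extension $E/k$ of transcendence degree $2c-1$, and a finite $\ell$-subgroup of $\Aut_kE$ of nilpotency class exactly $c$.
\end{theorem}

Normalizing in $E$ a projective model of the fixed field, we obtain a biregular action on a normal projective unirational variety. We make no claim about smoothness here.

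\begin{corollary}
Let $c\ge2$ and $n\ge2c-1$. For every $J$, the group $\Cr_n\perf(k)$ has a finite subgroup of order prime to $p$ in which every subgroup of index at most $J$ has nilpotency class $c$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:primes} we can apply Theorem~\ref{thm:class} with $\ell>J$. An $\ell$-group has no proper subgroups of index less than $\ell$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:two} and \ref{thm:class}}\hfil

\subsubsection*{The proof of Theorem~\ref{thm:two}}
Let $G'$ be the commutator subgroup; it is central in $G$. After decreasing $r$ if necessary, we can write
\[
A=G/G'=\ZZ/n_1\oplus\dots\oplus\ZZ/n_r,\qquad 1<n_1\mid n_2\mid\dots\mid n_r,
\]
where the $n_i$ are admissible. Let $g_1,\dots,g_r\in G$ lift the standard generators, and set $s=\binom r2$. The group $G'$ is generated by the $s$ commutators $[g_i,g_j]$ with $i<j$, and has order prime to $p$. Hence there are $s$ characters $G'\to k^*$ whose kernels intersect trivially.

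For each $i<j$ take a copy $S_{ij}$ of the surface $S_{n_i}$. We let $A$ act on it, with $g_i$ acting as $\sigma$, $g_j$ as $\tau$, and the other generators trivially; this makes sense because $n_i$ divides $n_j$. We also let $A$ act faithfully on $(\PP^1)^r$, by roots of unity. Then $A$ acts faithfully on
\[
B=(\PP^1)^r\times\prod_{i<j}S_{ij},
\]
which is smooth, projective and unirational, of dimension $r+2s$.

Denote by $L_{ij}$ the pullback to $B$ of the line bundle on $S_{ij}$ given by Proposition~\ref{prop:theta}. The value of the form $e_{L_{ij}}$ on $(g_i,g_j)$ is a primitive $n_i$-th root of unity, and its value on every other pair $(g_{i'},g_{j'})$ with $i'<j'$ is $1$.

Let $\chi$ be a character of $G'$. Since $\chi([g_i,g_j])$ is an $n_i$-th root of unity for $i<j$, a suitable tensor product $L_\chi$ of powers of the $L_{ij}$ satisfies
\[
e_{L_\chi}(x,y)=\chi([x,y])\qquad\text{for all }x,y\in G.
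\]
The group $k^*$ is divisible, so a central extension of $A$ by $k^*$ is determined up to isomorphism by its commutator form. Therefore $\cG(L_\chi)$ is the pushout of the extension $1\to G'\to G\to A\to1$ along $\chi$. In other words, the action of $G$ on $B$ lifts to $L_\chi$, in such a way that $G'$ acts on the fibers through $\chi$.

Apply this to the $s$ characters $\chi_1,\dots,\chi_s$ chosen above. We obtain a faithful action of $G$ on $\PP(\cO\oplus L_{\chi_1}\oplus\dots\oplus L_{\chi_s})$. This variety is smooth, projective and unirational, and its dimension is $r+3s=r(3r-1)/2$. \qed

\subsubsection*{The proof of Theorem~\ref{thm:class}}
We will obtain $E$ as a Kummer extension of a purely transcendental field. The radicands are built by dividing the norm operator of a cyclic extension by powers of $\sigma-1$. This is a familiar device for constructing nilpotent Galois groups (see for example \cite{sharifi}); we apply it to functions whose norms define the surfaces $S_{N,\varphi}$.

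Choose $N=p^e+1$ divisible by $\ell$, and write $N=nm$, where $n$ is a power of $\ell$ and $m$ is prime to $\ell$. Let $\varepsilon$ be an integer congruent to $1$ modulo $n$ and to $0$ modulo $m$. Consider the polynomial
\[
\nu_0=1+T+\dots+T^{N-1}=\sum_{j=1}^N\binom Nj(T-1)^{j-1}\in\ZZ[T].
\]
For $1\le j<\ell$ the coefficient $\binom Nj=\frac Nj\binom{N-1}{j-1}$ is divisible by $n$. Hence $\nu_0\equiv(T-1)^{\ell-1}\theta$ modulo $n$, for some $\theta\in\ZZ[T]$. Since $c\le\ell$, for $1\le i\le c-1$ we can set
\[
\nu_i=\varepsilon\,(T-1)^{\ell-1-i}\theta.
\]
Then we have
\begin{equation}\label{eq:nu}
(T-1)\nu_0=T^N-1,\qquad(T-1)\nu_i\equiv\varepsilon\,\nu_{i-1}\pmod N\quad\text{for }1\le i\le c-1,
\end{equation}
as one checks separately modulo $n$ and modulo $m$.

Let
\[
F=k(y,\,b_1,\,a_2,b_2,\,\dots,\,a_{c-1},b_{c-1},\,w)
\]
be a purely transcendental extension of $k$ in $2c-1$ variables, and set $a_1=1$. Let $\sigma$ be the $k$-automorphism of $F$ that multiplies $y$ by a primitive $N$-th root of unity and fixes the other variables. We consider $F^*$ as a $\ZZ[T]$-module, written exponentially, with $T$ acting as $\sigma$. For $1\le j\le c-1$ set
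\[
u_j=\frac{1-ya_j}{1-yb_j},
\qquad\text{so that}\qquad
u_j^{\nu_0}=\frac{1-(ya_j)^N}{1-(yb_j)^N}.
\]
Finally, define
\[
\varphi_j=\prod_{i=1}^{j-1}u_i^{\nu_{j-i}}\quad(1\le j\le c),\qquad
f_j=\varphi_j\,u_j^{\nu_0}\quad(1\le j\le c-1),\qquad
f_c=\varphi_c\,w.
\]
Notice that $\varphi_1=1$, and that $\varphi_j$ involves only $y$ and the $a_i$, $b_i$ with $i<j$. Our field is
\[
E=F(z_1,\dots,z_c),\qquad z_j^N=f_j.
\]

Let us first compute the group. Each $f_j$ has valuation $\pm1$ along a prime divisor at which $f_1,\dots,f_{j-1}$ are units: take $yb_j=1$ if $j<c$, and $w=0$ if $j=c$. Hence the classes of the $f_j$ form a basis of a free $\ZZ/N$-submodule $W\subseteq F^*/F^{*N}$. From \eqref{eq:nu} we obtain
\[
\sigma(f_1)=f_1,\qquad\sigma(f_j)\equiv f_j\,f_{j-1}^{\,\varepsilon}\pmod{F^{*N}}\quad\text{for }2\le j\le c.
\]
So $W$ is stable under $\sigma$. On its $\ell$-primary part, $\sigma$ acts as a single unipotent Jordan block of size $c$ over $\ZZ/n$.

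By Kummer theory $E$ is Galois over the fixed field $F^\sigma$, and its Galois group $\Gamma$ fits in an exact sequence
\[
1\longrightarrow\Hom(W,\mu_N)\longrightarrow\Gamma\longrightarrow\langle\sigma\rangle\longrightarrow1,
\]
where the action of $\sigma$ by conjugation on the kernel is dual to its action on $W$. Let $M$ be the $\ell$-primary part of the kernel. On $M$ we have $(\sigma-1)^c=0$ and $(\sigma-1)^{c-1}\ne0$.

Let $G$ be a Sylow $\ell$-subgroup of $\Gamma$; it is an extension of $\langle\sigma^m\rangle$ by $M$. The endomorphism $1+\sigma+\dots+\sigma^{m-1}$ of $M$ is the sum of multiplication by $m$ and a nilpotent endomorphism, so it is invertible. Therefore
\[
(\sigma^m-1)^iM=(\sigma-1)^iM\qquad\text{for all }i.
\]
Since $M$ is abelian and $G/M$ is cyclic, for $i\ge1$ this subgroup is the $(i+1)$-th term of the lower central series of $G$. It follows that $G$ has class exactly $c$.

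It remains to show that $E$ is perfectly rational. Set
\[
E_1=k(y,b_1,z_1),\qquad E_j=E_{j-1}(a_j,b_j,z_j)\quad(2\le j\le c-1).
\]
For $j\le c-1$ the equation $z_j^N=f_j$ can be rewritten as
\[
z_j^N-(z_jyb_j)^N=\varphi_j\bigl(1-(ya_j)^N\bigr).
\]
So the point $(1:y:z_1:z_1yb_1)$ identifies $E_1$ with the function field of $S_N$ over $k$. For $2\le j\le c-1$, the elements $y$ and $\varphi_j$ lie in $E_{j-1}$, while $a_j$ and $b_j$ are algebraically independent over $E_{j-1}$. Hence the point $(1:ya_j:z_j:z_jyb_j)$ identifies $E_j$ with the function field of $S_{N,\varphi_j}$ over $E_{j-1}$.

Put $E_0=k$. By Proposition~\ref{prop:shioda}, for $1\le j\le c-1$ the field $E_j\perf$ is the perfect closure of a purely transcendental extension of $E_{j-1}$ in two variables. By induction, $E_{c-1}$ is perfectly rational, of transcendence degree $2c-2$. Finally $w=z_c^N/\varphi_c$, so that $E=E_{c-1}(z_c)$, with $z_c$ transcendental over $E_{c-1}$. This completes the proof. \qed

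\medskip

A unirational curve is rational, so Corollary~\ref{cor:jordan} leaves only one dimension undecided. Is there a constant $J$ such that every finite group of order prime to $p$ acting faithfully on a unirational surface over $k$ has an abelian subgroup of index at most $J$? Our construction needs a third dimension for the center of $\rH_N$ to act, and we do not know the answer.

\end{document}
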